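# Segments, disks and convex sets have no characterization by finitely many forbidden patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several classes of intersection graphs can be described without geometry: a graph is in the class when its vertices can be ordered so as to avoid finitely many patterns. Feuilloley, Habib and Sorondo showed that one ordering is not always enough, and asked what more orderings can capture. We prove three results.

First, the intersection graphs of grounded segments, rays, segments, unit disks, disks and convex sets have no characterization by finitely many forbidden patterns, whatever the number of orderings. This remains true if the orderings are replaced by arbitrary auxiliary relations of any fixed arities. In logical terms, none of these classes is in SNP. The proof uses no complexity assumption, whereas the conclusion was previously known under the hypothesis $\mathrm{NP}\neq\exists\mathbb R$.

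Second, the same holds for the order types of planar point sets.

Third, every additional ordering does capture a new geometry: boxes in $\mathbb R^d$ need exactly $d$ orderings.

## 1 Introduction

### 1.1 Context, problem and motivation

**A motivating example.** Take increasing curves that start on a horizontal line, and order them by their starting points. The resulting ordered intersection graphs are the *constrained monotone string graphs*. Feuilloley, Habib and Sorondo [7] proved that no finite set of forbidden ordered patterns characterizes them.

A second ordering repairs this. By a theorem of Pach and Tomon [20], as adapted in [7], an ordered graph is in the class if and only if it has a second ordering, thought of as the heights of the curves, with the following property. Whenever $u<v<w$ and $uw$ is the only edge among these three vertices, $v$ is lower than $u$ and $w$.

**How far does this go?** The example suggests that a geometry which escapes patterns may only be missing some auxiliary information. Among the directions proposed in [7] are characterizations with several orderings, and the cases of grounded segments and grounded convex shapes.

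> **Objective.** Decide whether the standard geometric classes can be characterized by finitely many patterns once more orderings, or richer auxiliary structures, are allowed.

Complexity theory predicts a negative answer for segments and disks. A finite characterization would put their recognition in NP, while it is complete for the existential theory of the reals, $\exists\mathbb R$. Jelínek and Töpfer [12] made this observation for grounded segments. It rests on the open conjecture $\mathrm{NP}\ne\exists\mathbb R$, which implies $\mathrm{NP}\neq\mathrm{PSPACE}$. We give a direct proof.

**A formal definition of pattern system.** We allow any finite list of auxiliary relations.

**Definition 1.** A *pattern system* consists of finitely many relation symbols, of any arities, and a finite family $\mathcal F$ of finite graphs equipped with relations of these arities. It *accepts* a graph $G$ if $G$ can be equipped with such relations so that no member of $\mathcal F$ appears as an induced substructure. It *characterizes* the class of graphs it accepts. Its *width* is the least $k\ge2$ that bounds the arities and the numbers of vertices of the members of $\mathcal F$.

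A pattern with undecided pairs abbreviates finitely many members of $\mathcal F$. Being a linear ordering is expressed by patterns on at most three vertices. So the definition covers any finite number of orderings, together with orientations, circular orderings, tree layouts and colorings of vertices, edges or tuples. The classes obtained are those with a *local expression* in the sense of Guzmán-Pro [10]. Equivalently, they are the classes definable in the logic SNP [5].

### 1.2 Contributions

**Geometric classes with no pattern characterization.** Call a graph *outer-convex* if it is the intersection graph of convex sets that lie in a closed half-plane, or in a closed disk, and all meet its boundary.

**Theorem 2.** *Let $\mathcal C$ be one of the following classes.*

1. *Any class that contains the grounded segment graphs and is contained in the outer-convex graphs.*
2. *Any class that contains the segment graphs and is contained in the intersection graphs of convex sets in the plane.*
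3. *The unit disk graphs.*
4. *The disk graphs.*

*No pattern system characterizes $\mathcal C$. More precisely, a system of width $k$ that accepts every graph of $\mathcal C$ also accepts a graph with $O(k^2)$ vertices that is not in $\mathcal C$.*

Item 1 covers grounded convex shapes. It also covers ray graphs and outer segment graphs, by the inclusions in [2]. The size of the wrongly accepted graph does not depend on the number of auxiliary relations.

The ordered setting of [7] follows, by treating the grounding ordering as one more auxiliary relation.

**Corollary 3.** *Constrained segment graphs cannot be characterized by finitely many patterns, even with additional orderings or relations. The same holds for every larger class of ordered graphs whose underlying graphs are outer-convex.*

The proof of Theorem 2 goes as follows.

1. Each of these classes can express on which side of a line a point lies. Hence it can express arithmetic.
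2. We use a circuit that multiplies $k+1$ factors and stores the running product as a sum of $k+1$ shares. We require all factors to be large and all output shares to be small. This is contradictory, but the other requirements can be met if any one factor is set to zero.
3. We draw all integer runs of the circuit, up to a large bound, in one picture. The auxiliary relations on the corresponding graph color the small parts of each run.
4. A Ramsey argument finds one run for each choice of the vanishing factor. Any two of these runs give the same color to every small part that involves neither of their vanishing factors.
5. These colored parts fit together into a graph that avoids all the patterns and encodes the contradictory requirements.

The main new step is the fourth, proved in Section 5.

**Order types.** The *order type* of a finite planar point set with no three points collinear is the ternary relation formed by its counterclockwise triples. Definition 1 makes sense for such structures, with width at least 3.

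**Theorem 4.** *No pattern system characterizes the order types of planar point sets.*

**More orderings do capture more geometries.** When a geometry only involves comparisons between boundedly many coordinates, orderings can record these coordinates. The next result shows that the resulting hierarchy is strict at every level.

**Theorem 5.** *For every $d\ge1$, the intersection graphs of axis-parallel boxes in $\mathbb R^d$ are characterized by finitely many patterns on $d$ orderings, but not on $d-1$ orderings.*

### 1.3 Perspectives

Theorem 2 does not separate NP from $\exists\mathbb R$. Its proof uses that an auxiliary structure remains valid on every induced subgraph and is checked on boundedly many vertices at a time. General NP certificates have neither property.

Two questions remain. The first is whether some pattern system, with relations of any arity, characterizes string graphs. Our argument needs straight lines and does not apply to them. The second concerns geometries described by linear inequalities, such as axis-parallel squares. Our argument needs multiplication by a variable, which these geometries do not provide.

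## 2 Related work

**Pattern-defined classes.** Forbidden orientations and orderings go back to Skrien [24] and Damaschke [4]. Feuilloley and Habib [6] classified the classes defined by patterns on three vertices, and Guzmán-Pro [10] unified the known variants. Even one ordering is very expressive: Kun and Nešetřil [16] proved that every problem in NP is polynomially equivalent to recognizing a class defined by finitely many ordered patterns. The closest impossibility result is that of [7], which concerns one ordering and a class that two orderings characterize.

**The geometry-defined classes we study.** Recognition is $\exists\mathbb R$-complete for segments [15], convex sets [21], unit disks [14], disks [18], and rays and grounded segments [2]. For these classes, the first assertion of Theorem 2 was therefore known if $\mathrm{NP}\ne\exists\mathbb R$. We know of no earlier unconditional proof.

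**Missing axioms.** Bokowski and Sturmfels [1] showed that realizability of order types cannot be described by finitely many forbidden subconfigurations. This is the case of Theorem 4 with no auxiliary relations. Vámos [25] and Mayhew, Newman and Whittle [17] proved that real representability of matroids cannot be axiomatized in certain first-order and monadic second-order languages. These languages do not quantify over relations of higher arity.

**Where the tools come from.** We use von Staudt's constructions, and the replacement of an incidence by nearby strict inequalities, as in the work of Mnëv [19] and Shor [23]. The disk encodings are those of McDiarmid and Müller [18]. Storing a value as a sum of shares comes from cryptography, in particular from the private circuits of Ishai, Sahai and Wagner [11]. The order of choices in Lemma 9 is modeled on Shelah's proof of the Hales–Jewett theorem [22].

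## 3 Formal definitions

We write $[n]=\{1,\dots,n\}$ and use $\|\cdot\|$ for the maximum norm. The disks in disk graphs and unit disk graphs are open. *Grounded segments* lie in a closed half-plane, and each meets the boundary in exactly one endpoint, its *anchor*. Anchors are distinct. Ordering the vertices by their anchors gives a *constrained segment graph*.

A *side table* consists of two finite sets $\mathcal P$ and $\mathcal L$, whose members are its *elements*, and a map $s:\mathcal L\times\mathcal P\to\{+,-\}$. It is *realizable* if there are points $x_p\in\mathbb R^2$ and affine functions $f_\ell$ such that $f_\ell(x_p)$ is nonzero and has sign $s(\ell,p)$, for all $\ell$ and $p$.

A *picture* is a finite set of points and non-vertical lines, with no point on a line. In its table, $s(\ell,p)=+$ means that $p$ is above $\ell$.

A *scheme* turns tables into graphs. It specifies a fixed finite set of *frame* vertices, a fixed list of vertices for each element of $\mathcal P$, and a fixed list for each element of $\mathcal L$. It also requires certain pairs of vertices to be adjacent or non-adjacent. The requirement on a pair depends only on:

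- the roles of the two vertices in these lists;
- whether they come from the same element;
- the sign $s(\ell,p)$, if they come from $\ell\in\mathcal L$ and $p\in\mathcal P$.

Other pairs are undecided. A graph that meets the requirements is an *encoding* of the table.

**Definition 6.** A class $\mathcal C$ *encodes sides* if there is a scheme such that:

- **(E1)** the table of every picture has an encoding in $\mathcal C$;
- **(E2)** every table that has an encoding in $\mathcal C$ is realizable.

## 4 Geometric classes that encode sides

**Proposition 7.** *Every class listed in Theorem 2 encodes sides.*

For items 1 and 2 of the theorem, it suffices to prove (E1) for the smallest class and (E2) for the largest.

### 4.1 Unit disks and disks

Given a picture, choose for each line $\ell$ two open disks $D_\ell^+$ and $D_\ell^-$ that are tangent to it, above and below respectively. Give them all a common radius $\rho$, so large that each contains all the points of the picture on its side.

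**Unit disks.** Use one vertex for each $p\in\mathcal P$ and two vertices $\ell^+,\ell^-$ for each $\ell\in\mathcal L$. Require that $p$ is adjacent to $\ell^{s(\ell,p)}$ and not to the other one.

For (E1), place disks of radius $\rho/2$ at the points and at the centers of the disks $D^\pm_\ell$. For (E2), let $x_p$ and $c_\ell^\pm$ be the centers in a representation. The affine function $f_\ell(x)=|x-c_\ell^-|^2-|x-c_\ell^+|^2$ has the required signs.

**Disks.** We use the following result.

**Lemma 8** (McDiarmid and Müller [18, Lemma 5.5 of the arXiv version]). *There is a disk graph $H$ with the following property. For every representation of $H$ by disks, there is a point that lies in every disk meeting all the disks of the representation.*

Use an induced copy of $H$ for each $p$, and two non-adjacent vertices $\ell^+,\ell^-$ for each $\ell$. Require that $\ell^{s(\ell,p)}$ is adjacent to the whole copy of $H$ for $p$.

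For (E1), take the disks $D^\pm_\ell$ and a tiny representation of $H$ at each point. For (E2), let $x_p$ be the point given by Lemma 8. It lies in the disk of $\ell^{s(\ell,p)}$ for every $\ell$. Choose $f_\ell$ positive on the disk of $\ell^+$ and negative on the disk of $\ell^-$.

### 4.2 Segments and convex sets

For item 1, the frame is an induced cycle $\mathsf T,\mathsf C_1,\mathsf L,\mathsf C_2,\mathsf B,\mathsf C_3,\mathsf R,\mathsf C_4$. For item 2, we add a *hub* and four *spokes*. Each spoke joins the hub to one of $\mathsf T,\mathsf L,\mathsf B,\mathsf R$, and the frame has no other edges.

Each $\ell\in\mathcal L$ has one vertex. Each $p\in\mathcal P$ has two adjacent vertices $p^{\mathsf T}$ and $p^{\mathsf B}$, its *probes*. The requirements are:

- the only frame neighbor of $p^{\mathsf T}$ is $\mathsf T$, and the only frame neighbor of $p^{\mathsf B}$ is $\mathsf B$;
- the frame neighbors of $\ell$ are exactly $\mathsf L$ and $\mathsf R$;
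- $\ell$ is not adjacent to $p^{\mathsf T}$ if $s(\ell,p)=+$, and not adjacent to $p^{\mathsf B}$ if $s(\ell,p)=-$.

**Proof of (E1).** We ground the segments on the line $x=0$. Scale and translate the picture so that its points satisfy $1<x<2$ and $|y|<1$, and its lines satisfy $|y|<1$ over $0\le x\le10$. We may assume that the lines have distinct intercepts.

Represent each line by its part over $[0,10]$. Join each point $p$ to its own anchor with $4<y<5$ to get $p^{\mathsf T}$, and to its own anchor with $-5<y<-4$ to get $p^{\mathsf B}$. If $p$ is above $\ell$, both ends of $p^{\mathsf T}$ are above $\ell$, so the two segments are disjoint. The other case is symmetric.

With $\eta=1/20$, the following segments form the cycle and have the required intersections with the lines and probes.

| Vertex | Anchor | Other end |
|---|---|---|
| $\mathsf T$ | $(0,3)$ | $(\eta,6)$ |
| $\mathsf C_1$ | $(0,3.5)$ | $(\eta,1.5)$ |
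| $\mathsf L$ | $(0,-2)$ | $(\eta,2)$ |
| $\mathsf C_2$ | $(0,-1.5)$ | $(\eta,-3.5)$ |
| $\mathsf B$ | $(0,-6)$ | $(\eta,-3)$ |
| $\mathsf C_3$ | $(0,-5.5)$ | $(10,-5.5)$ |
| $\mathsf R$ | $(0,12)$ | $(9,-6)$ |
| $\mathsf C_4$ | $(0,5.5)$ | $(10,5.5)$ |

To check this, note that the probes satisfy $3.5<|y|<5$ over $0\le x\le\eta$. For item 2, put the hub on the line $x=-1$ and draw horizontal spokes from it to the four anchors. $\square$

**Proof of (E2).** Take a representation of an encoding by convex sets, and identify vertices with their sets. Choose $x_p\in p^{\mathsf T}\cap p^{\mathsf B}$ for each $p$.

Choose points $t,l,b,r$ in $\mathsf T,\mathsf L,\mathsf B,\mathsf R$. Join them in this cyclic order by polygonal paths, the path from $t$ to $l$ lying in $\mathsf T\cup\mathsf C_1\cup\mathsf L$, and so on. Then join each of them to a fifth point $o$.

- For item 2, $o$ is in the hub. The path from $t$ to $o$ stays in $\mathsf T$, its spoke and the hub.
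- For item 1, $o$ is outside the half-plane or disk. The path from $t$ runs inside $\mathsf T$ to the boundary, and then stays outside.

The other three paths to $o$ are drawn in the same way.

Fix $\ell$, and take a directed segment $\sigma\subseteq\ell$ from a point of $\mathsf L$ to a point of $\mathsf R$. Extend it inside $\mathsf L$ and $\mathsf R$ to a path from $l$ to $r$. We have now drawn $K_5$ minus the edge $tb$. By the requirements, edges with no common endpoint are disjoint.

Let $\gamma$ be the closed curve formed by the edges $ol$, $lr$ and $ro$. It avoids $\mathsf T$ and $\mathsf B$, so it has constant winding numbers $\omega_{\mathsf T}$ and $\omega_{\mathsf B}$ around their points. Van Kampen's theorem [13] states that every drawing of $K_5$ in general position has an odd number of crossings between edges with no common endpoint. Apply it after adding any edge $tb$ and perturbing slightly. The edge $tb$ crosses $\gamma$ an odd number of times, so $\omega_{\mathsf T}\ne\omega_{\mathsf B}$.

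Let $f$ be an affine function that vanishes on $\sigma$ and is positive on its left. Suppose $s(\ell,p)=+$. The connected set $p^{\mathsf T}\cup\mathsf T$ avoids $\gamma$, so the winding number around $x_p$ is $\omega_{\mathsf T}$.

Consider a segment from $x_p$ to a point of $p^{\mathsf B}\cap\mathsf B$. The winding numbers at its ends differ, so it meets $\gamma$. By convexity it lies in $p^{\mathsf B}$. Hence it avoids the ends of $\sigma$ and all of $\gamma$ outside $\sigma$. Its own ends are not on $\sigma$, so it crosses $\sigma$ exactly once, transversally. At this crossing, the winding number is larger by one on the left of $\sigma$. Therefore $f(x_p)$ has the sign of $\omega_{\mathsf T}-\omega_{\mathsf B}$.

If $s(\ell,p)=-$, the symmetric argument gives the opposite sign. So we can take $f_\ell=f$ or $f_\ell=-f$. $\square$

This proves Proposition 7.

## 5 Hiding a product from a coloring

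This section uses no geometry.

### 5.1 A recurrence lemma

We use Gallai's theorem [9] in the following form. For all $D,Q,B$ there is $M$ such that every coloring of $\mathbb Z^D$ with $Q$ colors is constant on some set
$$y+a\cdot\{-B,\dots,B\}^D,\qquad \|y\|\le M,\quad 2\le a\le M,$$
with $y\in\mathbb Z^D$ and $a\in\mathbb Z$. The usual statement gives $a\ge1$; apply it to $2B$ and double $a$.

A map $\mathbb Z^n\to\mathbb Z^D$ is *multilinear* if its coordinates are integer polynomials of degree at most one in each of the variables $t_1,\dots,t_n$.

**Lemma 9.** *Let $\mathcal S$ be a finite set of multilinear maps $\mathbb Z^n\to\mathbb Z^D$, and let $Q\ge1$. There is $N_0$ with the following property. Let $\chi_1,\dots,\chi_n:\mathbb Z^n\times\mathbb Z^D\to[Q]$ be such that $\chi_j(a,x)$ does not depend on $a_j$. Then there are $a\in\{2,\dots,N_0\}^n$ and $x\in\mathbb Z^D$ with $\|x\|\le N_0$ such that*
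$$\chi_j\bigl(a,x+p(a)\bigr)=\chi_j\bigl(a,x+p'(a)\bigr)$$
*for every $j$ and all $p,p'\in\mathcal S$ that coincide when $t_j=0$.*

*Proof.* We use induction on $n$, for all $D$ at once. The case $n=0$ is trivial.

Write each $p\in\mathcal S$ as $p_0+t_np_1$, where $p_0$ and $p_1$ do not involve $t_n$. The pairs $(p_0,p_1)$ form a set $\mathcal S'$ of multilinear maps $\mathbb Z^{n-1}\to\mathbb Z^{2D}$. Let $N'$ be the bound given by induction for $\mathcal S'$ and $Q$. Let $A=\{2,\dots,N'\}^{n-1}$, and let $B$ be $N'$ plus the maximum norm of a value of a map of $\mathcal S'$ on $A$.

Color each $y\in\mathbb Z^D$ by the list of the values
$$\chi_n\bigl((b,0),\,y+v\bigr),\qquad b\in A,\quad \|v\|\le B.$$
The number of colors is bounded independently of $\chi_n$. Recall that $\chi_n$ ignores the last coordinate of its first argument. So Gallai's theorem gives $y$ and $a_n\ge 2$, both bounded by some $M$ independent of the colorings, with the following property:

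$(*)$ For all $b\in A$ and $\|v\|\le B$, the color $\chi_n\bigl((b,a_n),\,y+v+a_nv'\bigr)$ is the same for all $v'$ with $\|v'\|\le B$.

With $y$ and $a_n$ now fixed, define for $j<n$
$$\chi'_j\bigl(b,(v,v')\bigr)=\chi_j\bigl((b,a_n),\,y+v+a_nv'\bigr).$$
This does not depend on $b_j$. Induction gives $b\in A$ and a vector $(x_0,x_1)$ of norm at most $N'$. Set $a=(b,a_n)$ and $x=y+x_0+a_nx_1$. For every $p\in\mathcal S$,
$$x+p(a)=y+\bigl(x_0+p_0(b)\bigr)+a_n\bigl(x_1+p_1(b)\bigr).$$

Suppose that $p$ and $p'$ coincide when $t_j=0$. If $j<n$, then so do $(p_0,p_1)$ and $(p'_0,p'_1)$, and the conclusion holds by induction. If $j=n$, then $p_0=p_0'$, and the conclusion follows from $(*)$. We can take $N_0=M+N'+MN'$. $\square$

### 5.2 A circuit with shares

Fix $k\ge2$ and let $n=k+1$. A *cell* is a pair $(i,c)\in[n]^2$, with row $i$ and column $c$. An *evaluation* consists of integers $a_i$, $u_{i,c}$ and $z_{i,c}$ such that, for all $i,c\in[n]$,
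$$u_{0,c}=1,\qquad z_{i,0}=z_{i,n}=0,\qquad u_{i,c}=a_i\,u_{i-1,c}+z_{i,c}-z_{i,c-1}. \tag{1}$$
The numbers $u_{i,c}$ are the shares. Row $i$ multiplies each share by $a_i$, and then moves arbitrary amounts between neighboring columns. Summing over $c$ gives
$$\sum_c u_{i,c}=a_i\sum_c u_{i-1,c},\qquad\text{hence}\qquad \sum_c u_{n,c}=n\,a_1\cdots a_n. \tag{2}$$

Conversely, take integers $a_i$ and vectors $u_i=(u_{i,c})_c\in\mathbb Z^n$, with $u_0=\mathbf 1$, that satisfy the first identity in (2). They extend uniquely to an evaluation, by
$$z_{i,c}=\sum_{h\le c}\,(u_{i,h}-a_iu_{i-1,h}). \tag{3}$$

An evaluation gives the cell $(i,c)$ the *label* $(a_i,u_{i-1,c},z_{i,c-1},z_{i,c})$. A *labeled set* is a set of at most $k$ cells, each with a label in $\mathbb Z^4$. An evaluation is *$N$-bounded* if all its numbers have absolute value at most $N$.

**Proposition 10.** *For every $q$ there is $N$ with the following property. For every coloring of the labeled sets with $q$ colors, there are $N$-bounded evaluations $W^1,\dots,W^n$ such that:*

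1. *in $W^j$, we have $a_i\ge2$ for all $i\neq j$, and $u_{n,c}=0$ for all $c$;*
2. *if a set $\tau$ of at most $k$ cells meets neither row $j$ nor row $j'$, then $\tau$ has the same color when labeled by $W^j$ and by $W^{j'}$.*

*Proof.* Let $\Lambda$ be the group of sequences $x=(x_0,\dots,x_n)$ of vectors in $\mathbb Z^n$, each with coordinate sum zero, such that $x_0=x_n=0$. We identify $\Lambda$ with $\mathbb Z^D$, where $D=(n-1)^2$. For $a\in\mathbb Z^n$, write $\pi_i=a_1\cdots a_i$, with $\pi_0=1$.

For $j\in[n]$ and $x\in\Lambda$, define the evaluation $W^j(a,x)$ as follows. Its factors are those of $a$, with $a_j$ replaced by $0$. Its shares are
$$u_i=\begin{cases}x_i+\pi_i\mathbf 1&\text{if } i<j,\\ x_i&\text{if } i\ge j.\end{cases}$$
These satisfy (2), and $u_n=0$. The evaluation does not depend on $a_j$.

Let $\chi_j(a,x)$ be the list of the colors of all sets of at most $k$ cells, labeled by $W^j(a,x)$. The number of possible lists depends only on $k$ and $q$.

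For $j<j'$ and $c\in[n]$, let $p_{j,j',c}(a)\in\Lambda$ have $i$th term
$$\pi_i\,(\mathbf 1-n\,e_c)\quad\text{if } j\le i<j',\qquad 0\quad\text{otherwise},$$
where $e_c$ is the $c$th unit vector. This map is multilinear and vanishes when $a_j=0$. Apply Lemma 9 to these maps and the zero map. We obtain $a$ and $x$, with all $a_i\ge2$, such that
$$\chi_j\bigl(a,x+p_{j,j',c}(a)\bigr)=\chi_j(a,x)\qquad\text{for all } j<j'\text{ and all } c. \tag{4}$$
Set $W^j=W^j(a,x)$. Item 1 holds, and all the numbers are bounded in terms of $k$ and $q$.

For item 2, assume $j<j'$. As $|\tau|<n$, some column $c$ is missed by $\tau$. We compare $W^{j'}$ with
$$\widetilde W=W^j\bigl(a,x+p_{j,j',c}(a)\bigr).$$
Their share vectors differ by $\delta_i=n\pi_ie_c$ for $j\le i<j'$, and by $\delta_i=0$ for the other values of $i$. In particular, their shares agree outside column $c$.

In a row $i\notin\{j,j'\}$, both evaluations have factor $a_i$, and $\delta_i-a_i\delta_{i-1}=0$. By (3), they have the same numbers $z_{i,h}$ throughout this row. Hence $W^{j'}$ and $\widetilde W$ give the same labels to the cells of $\tau$. By (4), $\widetilde W$ and $W^j$ give $\tau$ the same color. $\square$

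## 6 Classes that encode sides have no pattern characterization

We keep $n=k+1$.

### 6.1 Drawing the circuit

We define a list of point and line *objects*. Each has at most two *parents*, which are earlier objects of the other kind. A *drawing* assigns to each object a point or line of the real projective plane that is incident with its parents. We write $PP'$ for a line with parents $P,P'$, and $\ell\wedge\ell'$ for a point with parents $\ell,\ell'$.

**The base.** Start with four points $O,U,X,Y$ with no parents, and the six lines that join two of them. When these points are in general position, there are *standard coordinates* in which $O=(0,0)$, $U=(1,1)$, and $X$ and $Y$ are the points at infinity of the horizontal and vertical lines. Add the following objects, described in these coordinates:

- the points $E=OY\wedge UX=(0,1)$ and $E'=OX\wedge UY=(1,0)$;
- the line $EE'$;
- the point $S_-=EE'\wedge XY$, which is the point at infinity of slope $-1$.

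We write $\langle v\rangle$ for the point $(0,v)$.

**Gates.** Given points $\langle v\rangle$ and $\langle b\rangle$, and the point at infinity $S$ of a finite slope $\alpha$, a *gate* adds seven objects:
$$\begin{gathered}
\ell_1=\langle v\rangle X,\qquad P_1=\ell_1\wedge OU=(v,v),\qquad \ell_2=P_1Y,\qquad \ell_3=\langle b\rangle S,\\
P_2=\ell_2\wedge\ell_3=(v,\alpha v+b),\qquad \ell_4=P_2X,\qquad \ell_4\wedge OY=\langle\alpha v+b\rangle .
\end{gathered}$$

**Cells.** We use $E$ for every $\langle u_{0,c}\rangle$, and $O$ for every $\langle z_{i,0}\rangle$ and $\langle z_{i,n}\rangle$. We go through the cells row by row, from left to right. Cell $(i,c)$ contains the following objects.

- If $c=1$: a point $A_i=(1,a_i)$ with the single parent $UY$, the line $OA_i$, and the point $S_i=OA_i\wedge XY$ of slope $a_i$.
- If $c<n$: a point $\langle z_{i,c}\rangle$ with the single parent $OY$.
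- A gate with slope point $S_i$ that computes $g=a_iu_{i-1,c}+z_{i,c}$.
- A gate with slope point $S_-$ that computes $u_{i,c}=-z_{i,c-1}+g$.

There are $O(k^2)$ objects in total.

**Lemma 11.**

1. *Every evaluation defines a drawing in which no object has two equal parents. The base is fixed. The positions of any other object and of its parents depend only on the label of its cell.*
2. *Consider a drawing in which $O,U,X,Y$ are in general position and no point $A_i$ or $\langle z_{i,c}\rangle$ lies on $XY$. Then the real numbers read from it in standard coordinates satisfy (1).*

*Proof.* In both situations, every object with two parents joins two distinct points or intersects two distinct lines. Indeed, each line of a gate joins an affine point to a point at infinity, and each point of a gate lies on two lines of different directions. The remaining objects are immediate. So all positions are forced to be as described above.

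The parents of an object of cell $(i,c)$ are base objects, objects of the same cell, or among $S_i$, $\langle u_{i-1,c}\rangle$ and $\langle z_{i,c-1}\rangle$. Their positions are determined by the label. $\square$

We also need a test for inequalities. Let $h$ and $g$ be linear forms defining the lines $UX$ and $XY$. If $R$ is an affine point with ordinate $y$ in standard coordinates, then
$$\operatorname{sign}\bigl(h(R)\,g(R)\,h(O)\,g(O)\bigr)=\operatorname{sign}(1-y). \tag{5}$$
This is clear for the obvious homogeneous coordinates and forms. Each vector and each form occurs twice in the product, so the sign does not depend on their scaling. It is also invariant under projective transformations.

### 6.2 One picture for all evaluations

Fix $N$. An *instance* of an object is the object together with a label that its cell receives in some $N$-bounded evaluation. A base object has a single instance. By Lemma 11, each instance has a well-defined position, and so do its parents.

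There are finitely many instances. Apply a projective transformation after which all their points are affine and all their lines are affine and non-vertical. From now on, the drawing of an evaluation means the transformed drawing.

**Lemma 12.** *There is a picture with four* copies *of each instance, indexed by $\varepsilon\in\{+,-\}^2$, such that the following holds for the instances used by any $N$-bounded evaluation.*

1. *If $b$ is the $t$th parent of $o$, then copy $\varepsilon$ of $o$ has sign $\varepsilon_t$ with every copy of $b$.*
2. *If a point and a line are not incident in the drawing, then all sixteen pairs of their copies have the sign of the original pair.*

*Proof.* Item 2 holds as soon as all copies are close enough to the positions of their instances.

For item 1, treat the objects from last to first. Arbitrarily close to a point on two distinct lines, there are points with any prescribed pair of signs. Arbitrarily close to a non-vertical line through two distinct points, there are lines with any prescribed pair of signs. With one parent, only $\varepsilon_1$ is prescribed. So we can place the copies of each instance of $o$ with the required signs relative to the unperturbed positions of its parents.

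These are finitely many strict inequalities. They persist if the copies of all earlier objects, which are placed afterwards, are close enough to their positions. Finally, all conditions are open, so we can make the copies distinct and remove all incidences. $\square$

### 6.3 Gluing the evaluations

**Proposition 13.** *Fix a scheme. Suppose that a pattern system of width $k$ accepts an encoding of the table of every picture. Then it accepts an encoding of a non-realizable table with $O(k^2)$ elements.*

*Proof.* Let $\mathcal P$ and $\mathcal L$ be the sets of pairs $(o,\varepsilon)$, where $o$ is a point or line object, respectively, and $\varepsilon\in\{+,-\}^2$. Let $V$ be the vertex set of an encoding of a table on these elements.

For a set $\tau$ of cells, *the part over $\tau$* consists of the frame, and of the elements and vertices that come from the base or from the cells of $\tau$. A *state* of this part specifies the signs, the adjacencies and the auxiliary relations on it. Let $q$ be the total number of possible states of the parts over sets of at most $k$ cells. It depends only on the scheme and the pattern system. Let $N$ be given by Proposition 10.

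Take the picture of Lemma 12 for this $N$. By hypothesis, its table has an encoding $\Gamma$ that can be equipped with auxiliary relations avoiding $\mathcal F$. Fix these relations.

An $N$-bounded evaluation $W$ selects one instance of each object. It thus defines a table $s_W$ on $(\mathcal P,\mathcal L)$, and an injection of $V$ into the vertices of $\Gamma$. Let $K_W$ be the equipped graph induced on $V$ by this injection. It avoids $\mathcal F$ and encodes $s_W$.

The state of $(K_W,s_W)$ over $\tau$ depends only on the labels that $W$ gives to $\tau$. Use this state as the color of that labeled set, and color all remaining labeled sets arbitrarily. Let $W^1,\dots,W^n$ be the evaluations given by Proposition 10.

We now define a table $s$ and an equipped graph $K$ on $V$. Each sign, adjacency or auxiliary tuple involves at most $k$ cells. Choose a row $j$ that contains none of them, and copy the value from $(K_{W^j},s_{W^j})$. By item 2 of Proposition 10, the result does not depend on $j$. Consequently:

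$(\dagger)$ If $|\tau|\le k$ and $\tau$ misses row $j$, then $(K,s)$ and $(K_{W^j},s_{W^j})$ have the same state over $\tau$.

Any $k$ vertices lie over a set of at most $k$ cells, and this set misses a row. So $K$ avoids $\mathcal F$, and its underlying graph is accepted. Each requirement of the scheme involves at most two cells, so $K$ encodes $s$. It remains to prove the following.

**Claim.** *The table $s$ is not realizable.*

Suppose that it is. View the realizing points as vectors $(x,y,1)$, and the affine functions as linear forms on $\mathbb R^3$. Going through the objects in order, we choose for each object $o$ a convex combination $\hat o$ of its four copies, such that $\hat o$ pairs to zero with $\hat b$ for each parent $b$.

Suppose that $o$ has two parents $b_1,b_2$. By $(\dagger)$ and item 1 of Lemma 12, copy $\varepsilon$ of $o$ has sign $\varepsilon_t$ with all copies of $b_t$, and hence with $\hat b_t$. Pairing the four copies of $o$ with $(\hat b_1,\hat b_2)$ therefore gives one vector in each open quadrant of $\mathbb R^2$. The origin is a convex combination of these four vectors, and this defines $\hat o$. With one parent, we combine two copies of opposite signs. With no parent, we take any copy.

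By $(\dagger)$ and item 2 of Lemma 12, we also have the following.

$(\ddagger)$ Consider a point object and a line object, and a row $j$ that contains neither. If they are not incident in the drawing of $W^j$, then their convex combinations pair to a nonzero number, with the same sign as in that drawing.

The point vectors $\hat o$ are nonzero, since their last coordinate is $1$. The line forms are nonzero by $(\ddagger)$, since in the drawing of an evaluation every line misses one of $O,U,X,Y$. So the $\hat o$ form a drawing.

By $(\ddagger)$, each of the six lines that join two of $O,U,X,Y$ misses the other two. Hence these four points are in general position. Also by $(\ddagger)$, the line $XY$ misses every $A_i$ and every $\langle z_{i,c}\rangle$. By Lemma 11, the drawing gives real numbers satisfying (1), and hence (2).

For each $i$, choose $j\ne i$. In $W^j$ we have $a_i\ge2$, so the product in (5) is negative for $R=A_i$. By $(\ddagger)$, its four factors have the same signs in the new drawing. Thus $a_i>1$ in the new drawing.

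Similarly, choose $j\ne n$. In $W^j$ we have $u_{n,c}=0$, so the product in (5) is positive for $R=\langle u_{n,c}\rangle$. Thus $u_{n,c}<1$ in the new drawing, for every $c$. Therefore
$$n>\sum_c u_{n,c}=n\,a_1\cdots a_n>n,$$
a contradiction. This proves the claim and the proposition. $\square$

### 6.4 Putting the pieces together

*Proof of Theorem 2.* By Proposition 7, $\mathcal C$ encodes sides. Consider a system of width $k$ that accepts all of $\mathcal C$. By (E1) and Proposition 13, it accepts an encoding of a non-realizable table, with $O(k^2)$ vertices. By (E2), this graph is not in $\mathcal C$. $\square$

*Proof of Theorem 4.* Encode each $p\in\mathcal P$ by one point and each $\ell\in\mathcal L$ by two points $\ell^1,\ell^2$. Require that $(\ell^1,\ell^2,p)$ is counterclockwise exactly when $s(\ell,p)=+$.

For (E1), choose two points on each line of the picture, from left to right, and perturb into general position. For (E2), let $f_\ell(x)$ be the signed area of the triangle $(\ell^1,\ell^2,x)$.

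The proof of Proposition 13 uses only two facts about encodings: their relations have arity at most $k$, and each requirement involves at most two elements. Both hold here, so the same proof applies. $\square$

## 7 More orderings capture more boxes

*Proof of Theorem 5.* The upper bound restates the standard description of boxicity by interval supergraphs [3]. Take orderings $<_1,\dots,<_d$. Forbid a non-adjacent pair $u,v$ such that, for every $i$, the $<_i$-smaller of the two has a neighbor that is $<_i$-larger than both. This is a finite set of patterns.

Given boxes, ordering them by their left endpoints in each coordinate avoids these patterns. Conversely, given such orderings, assign to $u$ in coordinate $i$ the interval from its rank to the largest rank among $u$ and its neighbors. The resulting boxes represent the graph.

For the lower bound, suppose that a system $\mathcal F$ of width $k$ on $d-1$ orderings characterizes the class. Take the intersection graph of all boxes with endpoints in a huge set $[N]$, with orderings that avoid $\mathcal F$. Call a family of boxes *generic* if its endpoints are distinct in each coordinate.

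By the product Ramsey theorem [9], we can restrict the endpoints in each coordinate $i$ to a large set $Z_i$ on which every ordering follows a *rule*. This means that its comparison of a generic pair depends only on the relative order of the four endpoints in each coordinate. Any generic family of at most $\max(3,k)$ real boxes can be copied into these sets. So the rules define $d-1$ orderings avoiding $\mathcal F$ on every generic family.

We show that each rule depends on a single coordinate. Fishburn and Graham [8] proved that every linear ordering of a sufficiently large grid $[M]^{2d}$ is lexicographic on some subgrid with two values per coordinate. Here the priority of the coordinates and the direction of each may be arbitrary.

Apply this to the boxes whose left endpoints are in the lower halves of the sets $Z_i$ and whose right endpoints are in the upper halves. One of the $2d$ endpoints then decides the comparison of all generic pairs of the subgrid. These pairs exhibit every relative order that two intersecting generic boxes can have. So this endpoint decides the rule for all intersecting generic pairs.

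For any generic pair, there is a third box that meets both and whose deciding endpoint lies strictly between theirs. By transitivity, the same endpoint decides every generic pair.

As there are only $d-1$ rules, some coordinate, say the last, is ignored by all of them. Let $K$ be the join of a cycle of length $k+2$ with $d-1$ pairs of non-adjacent vertices. In each coordinate $i<d$, assign intervals with distinct endpoints to the vertices of $K$, so that only the $i$th pair is disjoint. Through the rules, this determines $d-1$ orderings of $K$.

Any $k$ vertices miss a vertex of the cycle. We can therefore complete their intervals to a generic box representation, using the last coordinate for the remaining paths. Hence these orderings of $K$ avoid $\mathcal F$.

However, $K$ has no box representation in $\mathbb R^d$. Interval graphs have no induced four-cycle, so one coordinate cannot separate non-adjacent pairs from two different factors of the join. The $d-1$ pairs need one coordinate each. The cycle is not an interval graph, so it needs two more. This is a contradiction. $\square$
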